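\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\renewcommand{\vec}{\bm}
\newcommand{\ve}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Instability of elliptic waves in the Skyrme--Faddeev model\\ and two-phase solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every elliptic wave of the Skyrme--Faddeev model on which the field equations are hyperbolic is linearly unstable. No smallness or genericity assumption is made. Subsonic waves are unstable to transverse perturbations, and supersonic waves have growing modes of arbitrarily large wave number. The non-degeneracy condition underlying the Whitham averaging is established in closed form. Exact two-phase waves are shown to branch off every subsonic wave that avoids the poles.
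\end{abstract}

\section{Introduction}

The purpose of this paper is to decide whether the elliptic waves of the Skyrme--Faddeev model are stable, and to construct multi-periodic waves from them. The model describes a unit vector field $\vec\phi$ on Minkowski space, of signature $(+,-,-,-)$, with Lagrangian
\begin{equation}
\mathcal L=\frac12\,\partial_\mu\vec\phi\cdot\partial^\mu\vec\phi-\frac{\kappa}{4}F_{\mu\nu}F^{\mu\nu},\qquad
F_{\mu\nu}=\vec\phi\cdot(\partial_\mu\vec\phi\times\partial_\nu\vec\phi),\qquad \kappa>0. \label{L}
\end{equation}
It is best known for its knotted solitons \cite{FN,BS}, but it also has spatially extended solutions. Martina, Pavlov and Zykov \cite{MPZ}, whose coupling is $\lambda=2\kappa$, found a family of waves with one phase and one pseudo-phase, given by elliptic integrals. They averaged the Lagrangian over this family by Whitham's method \cite{Whitham}. The elimination of the amplitudes in that procedure was formal, and neither the type of the averaged system nor the stability of the waves was determined.

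Other exact solutions are known under special conditions. Hirayama and Shi \cite{HS} obtained a class of them by imposing differential constraints. Canfora \cite{Can} showed that, at one special frequency, a reduction of the Skyrme model becomes the Helmholtz equation, so that waves can be superposed. Concerning stability, Liu, Zha and Zhou \cite{LZZ} proved the nonlinear stability of a class of solutions with values in a great circle, for which $F_{\mu\nu}=0$. It is also known that equations of Skyrme type can cease to be hyperbolic on rapidly varying backgrounds \cite{Wong}. We know of no stability result for the waves of \cite{MPZ}.

We obtain the following results: 1) the Whitham normalization conditions are locally solvable at every elliptic wave; 2) every elliptic wave satisfying the hyperbolicity condition (\ref{Delta}) has an exponentially growing mode (Theorems \ref{T1} and \ref{T2}); 3) a curve of exact waves with two phases and one pseudo-phase bifurcates from every subsonic elliptic wave avoiding the poles (Theorem \ref{T3}).

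For subsonic waves we use the sign of a periodic Evans function, in the manner of Johnson and Zumbrun \cite{JZ}. We combine it with the observation of Rousset and Tzvetkov \cite{RT} that a stationary transverse mode leads to growing ones. The associated bifurcation is known for water waves as dimension breaking \cite{HTW}.

For supersonic waves the mechanism is the classical collision of modes of opposite energy \cite{YS,MS}. The difficulty is that the coupling at a high-frequency collision is small beyond all orders and might vanish. For Stokes waves this difficulty was recently overcome, for generic waves, by analyticity in the profile \cite{Stokes}. Here we treat every wave, by showing that the vanishing of all these couplings is incompatible with a complex turning point. The argument is in the spirit of the rigidity of finite-gap potentials \cite{Hoch,GW}.

Section 2 describes the waves and Section 3 their linearization. Sections 4 and 5 prove instability, Section 6 constructs the two-phase waves, and the Conclusions state what is left open.

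\section{Periodic Solutions}

We first recall the waves of \cite{MPZ} in a convenient normalization. In polar angles $\Theta,\Phi$ on the sphere, with $\psi=\sin^2\Theta$,
\begin{equation}
2\mathcal L=\Theta_\mu\Theta^\mu+\psi\,\Phi_\mu\Phi^\mu-\kappa\psi\left[\Theta_\mu\Theta^\mu\,\Phi_\nu\Phi^\nu-(\Theta_\mu\Phi^\mu)^2\right].
\end{equation}
One takes $\Theta$ and $\Phi-\beta\cdot x$ to be functions of the phase $\theta=\alpha\cdot x$, where $\alpha\cdot\alpha\neq0$. Let $\beta_\perp$ be the part of $\beta$ orthogonal to $\alpha$, and put
\[
\ve=\sign(\alpha\cdot\alpha),\qquad \tau=\theta/|\alpha\cdot\alpha|^{1/2},\qquad w=-\ve\,\beta_\perp\cdot\beta_\perp .
\]
Then $\Theta=\Theta(\tau)$, $\Phi=\beta_\perp\cdot x+\chi(\tau)$ and $\mathcal L=\ve\Lambda$, with
\begin{equation}
\Lambda=\tfrac12\left(m\Theta'^2+\psi\chi'^2-w\psi\right),\qquad m=1+\ve\kappa w\psi. \label{mech}
\end{equation}
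This describes a particle $\vec n(\tau)$, with angles $\Theta,\chi$, on a sphere carrying the deformed metric familiar from isospinning hopfions \cite{HJSS}. Its integrals are $J=\psi\chi'$ and $E=\frac12(m\Theta'^2+\psi\chi'^2+w\psi)$. For $w\ne0$ they give
\begin{equation}
m\,\psi'^2=4w(1-\psi)(\psi-A_1)(A_2-\psi),\qquad m=1-\psi/\psi_1, \label{psi}
\end{equation}
where
\begin{equation}
A_1+A_2=2E/w,\qquad A_1A_2=J^2/w,\qquad \psi_1=-\ve/(\kappa w). \label{roots}
\end{equation}
We call a wave \emph{elliptic} if $\psi$ is periodic and non-constant and the four branch points $1,A_1,A_2,\psi_1$ are distinct. All waves below are elliptic.

By (\ref{psi}), $m$ does not vanish on such a wave. We call the wave \emph{subsonic} if $\ve m<0$ and \emph{supersonic} if $\ve m>0$. If $\ve=1$ then $w>0$ and $m\geq1$. Hence subsonic waves have $\ve=-1$ and $m>0$, while supersonic waves have $w>0$.

Label the roots so that $A_1=\min\psi$. A second distinction concerns the maximum of $\psi$. A \emph{polar} wave has $\max\psi=A_2<1$ and stays in one hemisphere. For it $w>0$ and $m>0$, by (\ref{psi}) and (\ref{roots}). An \emph{equatorial} wave has $\max\psi=1$ and crosses the equator. When $A_1=0$, one has $J=0$ and the particle passes through a pole; we then use $\Theta$ as a signed angle along its meridian.

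Let $P$ be the least period of $\psi$. Then
\begin{equation}
\vec n(\tau+P)=O\,\vec n(\tau), \label{twist}
\end{equation}
where $O$ is the rotation about the third axis by an angle $\chi_0$, composed, for equatorial waves, with the reflection in the equatorial plane. At fixed $w$, both $P$ and $\chi_0$ are smooth functions of $(E,J)$. From (\ref{psi}),
\begin{equation}
P=\int_0^\pi\sqrt{\frac{m(\psi)}{w(C-\psi)}}\;d\vartheta,\qquad \psi=A_1\cos^2\frac\vartheta2+C'\sin^2\frac\vartheta2, \label{period}
\end{equation}
with $(C,C')=(1,A_2)$ for polar waves and $(C,C')=(A_2,1)$ for equatorial ones.

In Whitham's method $P$, $\chi_0$ and $w$ are prescribed by $\alpha$ and $\beta$, and one has to solve for $E$ and $J$. To compute the relevant Jacobian, let $J\ne0$ and write $P=\oint d\psi/\psi'$ and $\chi_0=J\oint d\psi/(\psi\psi')$, on a fixed contour around the range of $\psi$. Since $\partial J/\partial A_i=J/(2A_i)$,
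\[
\frac{\partial\chi_0}{\partial A_i}=\oint\frac{J}{2\psi\psi'}\left(\frac1{A_i}+\frac1{\psi-A_i}\right)d\psi=\frac{J}{A_i}\frac{\partial P}{\partial A_i}.
\]
Moreover $\partial(E,J)/\partial(A_1,A_2)=\frac14wJ(A_2^{-1}-A_1^{-1})$. Therefore
\begin{equation}
\mathcal J\equiv\frac{\partial(P,\chi_0)}{\partial(E,J)}=\frac4w\,\frac{\partial P}{\partial A_1}\frac{\partial P}{\partial A_2}, \label{Jac}
\end{equation}
and this extends to $J=0$ by continuity.

The radicand in (\ref{period}) is a non-constant M\"obius function of $\psi$, because $\psi_1\neq C$. So it is strictly monotone in $\psi$, and it is also strictly monotone in $C$. Both derivatives in (\ref{Jac}) are thus non-zero, and for polar waves they have the same sign:
\begin{equation}
\mathcal J\neq0\ \text{ for all elliptic waves},\qquad \mathcal J>0\ \text{ for polar waves}. \label{Jsign}
\end{equation}
In particular, the averaged Lagrangian of \cite{MPZ} is a well-defined smooth function of $(\alpha,\beta)$ near every elliptic wave.

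\section{The Linearized Equations}

We work in the rest frame. There $\tau$ is the time $t$ if $\ve=1$ and a space coordinate $x$ if $\ve=-1$, and $\beta_\perp\cdot x=|w|^{1/2}\zeta$ for another coordinate $\zeta$. Let $y$ be a space coordinate different from $\tau$ and $\zeta$.

A perturbation is described by its components $V=(V_1,V_2)$ in the orthonormal frame $(\vec e_\Theta,\vec e_\Phi)$. The coefficients of the linearized equations then depend on $\tau$ only. A \emph{growing mode} is a non-zero solution, bounded in space, which is multiplied by a constant of modulus greater than one under some forward time translation.

Since (\ref{L}) is $O(3)$-invariant, (\ref{twist}) shows that the linearized equations commute with
\[
(\mathcal SV)(\tau)=S\,V(\tau+P).
\]
Here $S$ represents $O^{-1}$ in our frame and is diagonal with entries $\pm1$. One has $\det S=1$ for polar waves and $\det S=-1$ for equatorial ones.

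The only term of the quadratic Lagrangian containing $V_y$ is $-\frac12V_y\cdot MV_y$, where
\begin{equation}
M=I-\kappa\,\vec\phi_\mu^\perp\otimes\vec\phi^{\mu\perp}=K-\ve\kappa\,\vec n'^\perp\otimes\vec n'^\perp,\qquad K=\diag(m,1),
\end{equation}
and $\perp$ denotes rotation by a right angle in the tangent plane. Our \emph{hyperbolicity condition} is that, along the wave,
\begin{equation}
\Delta\equiv\det M=m-\ve\kappa(2E-w\psi)=\frac{A_1+A_2+\psi_1-2\psi}{\psi_1}>0. \label{Delta}
\end{equation}
For subsonic waves it holds automatically, since $M\geq K>0$. For supersonic waves, formula (\ref{speeds}) below shows that the characteristics are complex wherever $\Delta<0$. We assume (\ref{Delta}) from now on. As $M$ always has a positive eigenvalue, it is then positive definite.

Perturbations $V=v(\tau)\cos qy$ satisfy
\begin{equation}
Hv=\ve zMv,\qquad z=q^2, \label{Jacobi}
\end{equation}
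where $H=-\partial_\tau K\partial_\tau+\dots$ is the Jacobi operator of (\ref{mech}). Let $\mathcal M(z)$ be the action of $\mathcal S$ on the four-dimensional space of solutions, identified with their Cauchy data at $\tau=0$. Put
\[
D_\pm(z)=\det(\mathcal M(z)\mp I).
\]

At $z=0$ a basis of solutions is given by $u_1=\vec n'$, $u_2=\vec e_3\times\vec n$, $u_3=\partial_E\vec n$ and $u_4=\partial_J\vec n$. The first two are fixed by $\mathcal S$. Differentiating (\ref{twist}) gives the action on the other two:
\begin{equation}
\mathcal M(0)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad
B=\begin{pmatrix}-\partial_EP&-\partial_JP\\ \partial_E\chi_0&\partial_J\chi_0\end{pmatrix},\qquad \det B=-\mathcal J. \label{M0}
\end{equation}
The $u_3$ and $u_4$ components of a Cauchy datum are the corresponding variations of $E$ and $J$. These are its Wronskians with $u_1$ and $u_2$. Along a solution of (\ref{Jacobi}), the Wronskian with $u_a$ has derivative $-\ve z\,u_a\cdot Mv$. So the lower left block of $\mathcal M(z)$ is $-\ve zN+O(z^2)$, where
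\[
N_{ab}=\int_0^Pu_a\cdot Mu_b\,d\tau\qquad(a,b=1,2)
\]
is positive definite. The diagonal blocks of $\mathcal M(z)-I$ are $O(z)$. Hence
\begin{equation}
D_-(0)=16,\qquad D_+(z)=-\mathcal J\det N\;z^2+O(z^3). \label{small}
\end{equation}

\textbf{Remark}: For a polar wave with $\ve=1$, (\ref{Jsign}) and (\ref{small}) give $D_+<0$ for all small $q\neq0$, hence a real multiplier greater than one. The Whitham system detects this instability. In terms of the frequencies $\nu_1=2\pi/P$, $\nu_2=\chi_0/P$ and the action $\mathcal I=\frac1{2\pi}\int_0^Pm\Theta'^2d\tau$, the averaged Lagrangian is $\mathcal I\nu_1+J\nu_2-E$, and $dE=\nu_1d\mathcal I+\nu_2dJ$. Small modulations $\delta(t,y)$ of the phase and pseudo-phase therefore obey
\[
Q\,\delta_{tt}=P^{-1}N'\delta_{yy},\qquad Q=\frac{\partial(\mathcal I,J)}{\partial(\nu_1,\nu_2)},\qquad \det Q=-\frac{P^4}{4\pi^2\mathcal J}<0,
\]
where $N'$ is the form $N$ in the basis of the two phase shifts. One squared speed is negative, so the Whitham system is not hyperbolic at any of these waves.

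\section{Subsonic Waves}

Here $\ve=-1$ and $K>0$, and (\ref{Jacobi}) reads $(H+zM)v=0$. For large $z$ the operator $H+zM$ is positive on both spaces $\{\mathcal Sv=\pm v\}$. The same is true along the segment joining it to $-\partial_\tau^2+1$, and the leading coefficient stays positive. The determinants $D_\pm$ therefore do not vanish along this segment. For the last operator they equal
\[
(2\mp2S_{11}\cosh P)(2\mp2S_{22}\cosh P).
\]
Consequently
\begin{equation}
\sign D_\pm(z)=\det S\qquad\text{for large }z. \label{large}
\end{equation}

Compare this with (\ref{small}). For an equatorial wave, $D_-$ is positive for small $z>0$ and negative for large $z$. For a polar wave, $D_+$ is negative for small $z>0$, by (\ref{Jsign}), and positive for large $z$. In either case one of the determinants has opposite signs at two points $0<z_1<z_2$.

Now take $V=e^{\sigma t}v(x)\cos qy$ with $\sigma$ real. This adds to (\ref{Jacobi}) real terms of order at most one, which commute with $\mathcal S$ and vanish at $\sigma=0$. The determinant remains real and is continuous in $\sigma$. For small $\sigma$ it still has opposite signs at $z_1$ and $z_2$, so it vanishes between them. We have proved the following.

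\begin{theorem}\label{T1}
For every subsonic elliptic wave and every sufficiently small $\sigma>0$ there is a growing mode $e^{\sigma t}v(x)\cos qy$, with $q>0$ and $v$ of period $2P$.
\end{theorem}

This covers, in particular, the parameters of Figures 2--5 of \cite{MPZ}.

\section{Supersonic Waves}

Now $w=\omega^2>0$, and $(\tau,\zeta)$ is $(t,x)$ if $\ve=1$ and $(x,t)$ if $\ve=-1$. We put $V=e^{i(k\zeta+qy)}v(\tau)$ and study the Floquet multipliers over the period $2P$. For $\ve=1$, a growing mode is given by a multiplier of modulus greater than one at real $k,q$. For $\ve=-1$, it is given by a unimodular multiplier at real $q$ and $\operatorname{Im}k<0$.

We argue by contradiction, and suppose throughout this section that
\begin{equation}
\text{there are no such modes with $|q|$ sufficiently large.} \label{hyp}
\end{equation}

\emph{Characteristics.} On $y$-independent fields $2\ve\mathcal L=|\vec\phi_\tau|^2-|\vec\phi_\zeta|^2+\ve\kappa|\vec\phi_\tau\times\vec\phi_\zeta|^2$. With $\xi$ dual to $\tau$, the principal symbol is therefore
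\begin{equation}
\Sigma=(\xi^2-k^2)I+\ve\kappa\,G^\perp\otimes G^\perp-\ve q^2M=(\xi^2-k^2-\ve q^2)M+\ve\kappa\,g^\perp\otimes g^\perp, \label{symbol}
\end{equation}
where $G=\xi\vec\phi_\zeta-k\vec\phi_\tau$ and $g=\xi\vec\phi_\tau-k\vec\phi_\zeta$. At $q=0$ its eigenvalues are $\xi^2-k^2$ and
\[
\mu=\xi^2-k^2+\ve\kappa|G|^2=\frac{(m\xi-\ve\kappa\omega Jk)^2-\Delta k^2}{m}.
\]
The second form in (\ref{symbol}) then gives $\det\Sigma=(\xi^2-k^2-\ve q^2)(\mu-\ve q^2\Delta)$. Writing $\varrho=q/k$, the roots are $\xi=ks_j(\tau,\varrho)$, with two \emph{light} and two \emph{slow} modes:
\begin{equation}
s_{1,2}=\pm\sqrt{1+\ve\varrho^2},\qquad s_{3,4}=\frac{\ve\kappa\omega J\pm\sqrt{\Delta\,(1+\ve m\varrho^2)}}{m}. \label{speeds}
\end{equation}

At $\varrho=0$ these are real and distinct for every $\tau$. Indeed, a slow root can equal $\pm1$ only if $\vec\phi_\tau=\pm\vec\phi_\zeta$ at some point. This would give $E=w\psi$ and $J^2=w\psi^2$ there, hence $A_1=A_2$. The roots therefore remain real and distinct for small real $\varrho$.

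Let $f_j$ be the sign of $k^{-1}\partial_\xi\Sigma$ on $\ker\Sigma$. Differentiating the vanishing eigenvalue at $q=0$ gives $f_1=f_3=1$ and $f_2=f_4=-1$. Define the energy sign
\[
e_j=f_j\quad(\ve=1),\qquad e_j=f_j\sign s_j\quad(\ve=-1),
\]
and let $\mathcal N=\{j:e_j=-1\}$. For $\ve=1$ one has $\mathcal N=\{2,4\}$. For $\ve=-1$, take $k=1$ and $\varrho=0$. Then $\mu$ is a concave function of $\xi$, negative on $[-1,1]$, so $s_3$ and $s_4$ have the same sign. In both cases, therefore,
\begin{equation}
\mathcal N\text{ contains exactly one slow mode.} \label{one}
\end{equation}

\emph{Choice of a direction.} Put $X_j(\varrho)=\int_0^{2P}s_j\,d\tau$. The gradient of the phase $kX_j(q/k)$ with respect to $(k,q)$ is
\[
(a_j,b_j)=(X_j-\varrho X_j',\,X_j').
\]
For small $\varrho$ the $a_j$ are distinct, and for $\ve=-1$ they have the signs of the $s_j$.

Three of the points $(a_j,b_j)$ are collinear exactly when the Wronskian of $X_i-X_j$ and $X_i-X_l$ vanishes. If it vanished identically, $X_i,X_j,X_l$ would satisfy a linear relation. All three coefficients would be non-zero, because the values at $\varrho=0$ are distinct. Any triple contains exactly one light mode or exactly one slow mode, so we would have
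\[
c\int_0^{2P}\frac{\sqrt{\Delta(1+\ve m\varrho^2)}}{m}\,d\tau+c'\sqrt{1+\ve\varrho^2}=\text{const},\qquad(c,c')\neq(0,0).
\]
The coefficients of $\varrho^2,\varrho^4,\varrho^6$ give $c\int\sqrt\Delta\,m^n\,d\tau+c'=0$ for $n=0,1,2$. Then $c\ne0$ and $\int\sqrt\Delta\,(m-1)^2d\tau=0$, which is false.

By analyticity we can now fix a small $\varrho>0$ for which no three of the points are collinear. The function $1+\ve m\varrho^2$ has a simple zero at
\begin{equation}
\psi_*=-\frac{1+\ve\varrho^2}{\kappa w\varrho^2}. \label{star}
\end{equation}
We take $\varrho$ so small that $\psi_*$ differs from $0,1,A_1,A_2,\psi_1$ and from the zero of $\Delta$.

\emph{High-frequency normal form.} Let $p$ be the momentum conjugate to $v$, and $Z=(v,p/ik)$. The linearized equations take the form
\begin{equation}
Z'=i\left(k\mathcal A_0(\tau,q/k)+\mathcal A_1(\tau)+k^{-1}\mathcal A_2(\tau)\right)Z. \label{sys}
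\end{equation}
For real $k,q$ they conserve the Hermitian form $h(Z)=2\operatorname{Re}(\bar v\cdot p/ik)$.

The eigenvalues of $\mathcal A_0$ are the $s_j$. On its eigenvectors $h=k^{-1}\bar v\cdot\partial_\xi\Sigma\,v$, where $v\parallel g$ for light modes and $v\parallel M^{-1}g^\perp$ for slow modes. So there is a $2P$-periodic eigenbasis, holomorphic in $q/k$ near $\varrho$, in which $h=\diag(f_j)$ for real $q/k$. Let $\Pi_0(\tau)$ be the spectral projector of $\mathcal A_0$ on the modes in $\mathcal N$. In this basis it is a constant diagonal matrix $\Pi_0$.

Since the $s_j$ are distinct, a further periodic transformation $I+O(1/k)$ removes the off-diagonal terms of order one. The system becomes
\begin{equation}
Z'=i\left[\diag(ks_j+\gamma_j)+O(1/k)\right]Z, \label{normal}
\end{equation}
for large complex $k$. The $\gamma_j(\tau,q/k)$ are real for real $q/k$, by conservation of $h$. Let $\mathcal T(k,q)$ be the monodromy matrix of (\ref{sys}), written in the eigenbasis at $\tau=0$. It preserves $h$ for real $k,q$. When $\operatorname{Im}k$ and $q-\varrho k$ are bounded, (\ref{normal}) gives
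\begin{equation}
\mathcal T=\diag\left(\exp i\Big[kX_j(q/k)+\int_0^{2P}\gamma_j\,d\tau\Big]\right)+O(1/k). \label{mono}
\end{equation}

By a \emph{splitting} on a domain of the $k$-plane we mean a holomorphic projector $\Pi(k)$ that commutes with $\mathcal T(k,\varrho k)$ and satisfies $\|\Pi-\Pi_0\|<1/3$. We shall construct one in a full neighborhood of $k=\infty$.

\emph{Away from the real axis.} Let $q=\varrho k$ and $|\operatorname{Im}k|\geq r$, for any fixed $r>0$. A periodic invariant line of (\ref{normal}) near the $j$-th axis has slopes $Y_l=Z_l/Z_j$ satisfying
\[
Y_l'=i\left[k(s_l-s_j)+\gamma_l-\gamma_j\right]Y_l+O(1/k),
\]
where the last term is a quadratic polynomial in the slopes with coefficients $O(1/k)$. The real part of the coefficient of $Y_l$ has constant sign and modulus at least a constant times $r$. The periodic linear problem thus has a uniformly bounded inverse.

For large $|k|$, the contraction principle gives a periodic solution of size $O(1/k)$, holomorphic in $k$. We obtain four Floquet solutions, whose multipliers have distinct moduli. The projector on those labelled by $\mathcal N$, along the others, is a splitting. Its transport by the flow equals $\Pi_0(\tau)+O(1/k)$ for real $\tau$.

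\emph{Near the real axis.} We claim that there is $r>0$ such that a splitting exists on $|k-k_0|<2r$ for every real $k_0$ of sufficiently large modulus. It is enough to show that any real sequence $k_n\to\pm\infty$ has a subsequence with splittings on discs of a fixed radius.

By (\ref{mono}), along a subsequence,
\begin{equation}
\mathcal T_n(u,\eta)\equiv\mathcal T(k_n+u,\varrho k_n+\eta)\longrightarrow\diag\left(d_je^{i(a_ju+b_j\eta)}\right),\qquad|d_j|=1, \label{limit}
\end{equation}
locally uniformly in $\mathbb C^2$. Near the origin two limiting entries coincide only if $d_i=d_j$ and $(a_i-a_j)u+(b_i-b_j)\eta=0$. Choose a small bidisc $|u|\le r_1$, $|\eta|\le r_2$ in which none of these lines meets $|u|=r_1$. Away from the lines, and for large $n$, the spectral projector $\Pi_n$ of $\mathcal T_n$ on the multipliers labelled by $\mathcal N$ is holomorphic and tends to $\Pi_0$.

Fix a real $\eta_1\in(0,r_2)$. On the slice $\eta=\eta_1$ the coincidences occur at finitely many real $u$. By our choice of $\varrho$, three entries never coincide there. Surround these points by small discs, and let $\eta$ be real and close to $\eta_1$. We show that, for large $n$, $\Pi_n(\cdot,\eta)$ extends holomorphically into each disc.

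A coinciding pair with equal energy signs causes no difficulty, because its total spectral projector is holomorphic. Consider a pair $i,j$ with $e_ie_j=-1$. Apply its total projector to the two coordinate vectors and perform Gram--Schmidt, extending the coefficients holomorphically from real $u$. This gives a holomorphic basis of the invariant plane in which $h=\diag(f_i,f_j)$ for real $u$.

On this plane $\mathcal T_n=e^{i\Xi}$, with the logarithm taken near the common limiting multiplier. For real $u$ the matrix $\Xi$ is $h$-self-adjoint, so
\[
\Xi=\begin{pmatrix}\ell_i&c\\ f_if_j\,c^*&\ell_j\end{pmatrix},\qquad c^*(u)=\overline{c(\bar u)}.
\]
Here $\ell_i,\ell_j$ are real for real $u$. By (\ref{limit}) they tend to affine functions of slopes $a_i,a_j$, and $c\to0$. Thus $\ell_i-\ell_j$ has exactly one zero $u_0$ in the disc, which is simple and real. Put $\ell_0=\ell_i(u_0)$.

Assumption (\ref{hyp}) now forces $c(u_0)=0$. If $\ve=1$, then $f_if_j=-1$, and the eigenvalues of $\Xi(u_0)$ are $\ell_0\pm i|c(u_0)|$. They must be real. If $\ve=-1$, then $f_if_ja_ia_j<0$, and $e^{i\ell_0}$ is a multiplier at every root of
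\[
(\ell_i-\ell_0)(\ell_j-\ell_0)=f_if_j\,c\,c^*.
\]
By Rouch\'e's theorem there are two roots in the disc. Non-real roots would be conjugate, and one of them would give a growing mode. For real $u\neq u_0$ the left side has the sign of $a_ia_j$, while the right side is zero or has the opposite sign. So the root is $u_0$, and again $c(u_0)=0$.

It follows that $c/(\ell_i-\ell_j)$ and $c^*/(\ell_i-\ell_j)$ are holomorphic in the disc, and small by the maximum principle. The matrix $(\Xi-\ell_j)/(\ell_i-\ell_j)$ is therefore holomorphic and close to $\diag(1,0)$. Its two spectral projectors give the required extension of $\Pi_n$.

Consequently $\oint_{|u|=r_1}u^l\,\Pi_n(u,\eta)\,du=0$ for all $l\geq0$ and all $\eta$ in a real interval. These integrals are holomorphic in $\eta$, so they vanish for all $|\eta|<r_2$. The Cauchy integral in $u$ then extends $\Pi_n$ holomorphically to the whole bidisc, including the points of triple coincidence. The extension is a projector commuting with $\mathcal T_n$, and it tends to $\Pi_0$ by the maximum principle. Restricting it to $\eta=\varrho u$ proves the claim.

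\emph{Continuation to the turning point.} The discriminant of the multipliers on the line $q=\varrho k$ is an entire function of $k$, which we have seen is not identically zero. Where the multipliers are simple, any two splittings commute. Distinct commuting projectors are at distance at least one, so the two splittings coincide. The local splittings therefore fit together into a single bounded $\Pi(k)$ on a domain $|k|>R$.

Let $\mathcal Y(\tau,k)$ be the fundamental matrix of (\ref{sys}) at $q=\varrho k$, with $\mathcal Y(0,k)=I$. Put $\Pi(\tau,k)=\mathcal Y\,\Pi(k)\,\mathcal Y^{-1}$ and fix a real $\tau$. For $|\operatorname{Im}k|\ge r$ this equals $\Pi_0(\tau)+O(1/k)$. For $|\operatorname{Im}k|\leq r$ it is bounded, since $\mathcal Y^{\pm1}$ are bounded by (\ref{normal}). Its singularity at $k=\infty$ is thus removable, and
\begin{equation}
\Pi_0(\tau)=\frac1{2\pi i}\oint_{|k|=2R}\mathcal Y(\tau,k)\,\Pi(k)\,\mathcal Y(\tau,k)^{-1}\,\frac{dk}{k}. \label{mean}
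\end{equation}
The system (\ref{sys}) is linear. So the right side of (\ref{mean}) continues holomorphically in $\tau$ along any path on which its coefficients do.

Choose a path in the complex $\Theta$-plane from a point of the wave to a point where $\sin^2\Theta=\psi_*$, avoiding $\psi\in\{0,1,A_1,A_2,\psi_1\}$. Along it
\[
\Theta'^2=\frac{w(\psi-A_1)(A_2-\psi)}{m\psi}
\]
is finite and non-zero. Hence $\tau$ is a local coordinate, and the coefficients of (\ref{sys}) are holomorphic, including at the end point. So is
\[
\operatorname{tr}(\mathcal A_0\Pi_0)=\sum_{j\in\mathcal N}s_j .
\]
By (\ref{speeds}) and (\ref{one}), $\sqrt{\Delta(1+\ve m\varrho^2)}$ is then holomorphic at the end point. But there $\Delta\neq0$ and $\psi'\neq0$, so by (\ref{star}) its square has a simple zero. This contradiction refutes (\ref{hyp}), and we have proved the following.

\begin{theorem}\label{T2}
Every supersonic elliptic wave satisfying (\ref{Delta}) has growing modes with arbitrarily large transverse wave number $|q|$.
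\end{theorem}

\section{Two-phase Solutions}

We return to a subsonic wave and assume $A_1>0$, so that it avoids the poles. We look for nearby exact solutions of the form
\[
\Theta=\Theta(x,y),\qquad\Phi=|w|^{1/2}\zeta+\chi(x,y).
\]
The field equations reduce to the Euler--Lagrange equations of
\begin{equation}
\tfrac12\left[m|\nabla\Theta|^2+\psi|\nabla\chi|^2-w\psi+\kappa\psi(\Theta_x\chi_y-\Theta_y\chi_x)^2\right]. \label{2d}
\end{equation}
Let $U=(U_1,U_2)$ be the deviation of $(\Theta,\chi)$ from the wave. In terms of $V=(U_1,U_2\sin\Theta)$ the linearization is $H-M\partial_y^2$, which is self-adjoint and strongly elliptic.

We first need a simple eigenvalue of $(H+zM)v=0$. On each space $\{\mathcal Sv=\pm v\}$, the number of positive eigenvalues $z$, with multiplicity, is the Morse index of $H$. Completing the square in the second variation of (\ref{mech}) gives
\[
\langle V,HV\rangle=\langle U_1,H_0U_1\rangle+\int_0^P\psi\left(U_2'+\frac{\chi'\sin2\Theta}{\psi}\,U_1\right)^2dx.
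\]
Here $H_0$ is the Jacobi operator of $\frac12(m\Theta'^2-w\psi-J^2/\psi)$. So the index of $H$ is at most that of $H_0$.

The operator $H_0$ is a scalar Hill operator of period $P$, and $H_0\Theta'=0$. By the oscillation theorem \cite{MW}, its periodic and antiperiodic eigenvalues are ordered as $\lambda_0<\lambda_1'\leq\lambda_2'<\lambda_1\le\lambda_2<\cdots$. The eigenfunctions in these successive groups have $0,1,2,\dots$ zeros per period.

For an equatorial wave, $\Theta'$ is antiperiodic with one zero. Each of the two spaces therefore carries at most one positive eigenvalue, and by Section 4 at least one of them does. Let $z_0$ be the largest such eigenvalue, and choose a space carrying it.

For a polar wave, $\Theta'$ is periodic with two zeros, so the space $\{\mathcal Sv=v\}$ carries at most two positive eigenvalues. The order of a zero of the characteristic determinant $D_+$ is the algebraic multiplicity of the eigenvalue \cite{Nai}, which is the geometric one by self-adjointness. The sign change found in Section 4 thus shows that there is exactly one positive eigenvalue $z_0$.

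In both cases let $U^0(x)$ be the eigenfunction, which is unique up to a factor in its space. Choose the origin so that $\Theta'(0)=\chi(0)=0$. The reversal $(\mathcal RU)(x)=(U_1(-x),-U_2(-x))$ and the map $\mathcal S$ are commuting involutions on $2P$-periodic functions. Both are symmetries of the nonlinear equations. By uniqueness, $\mathcal RU^0=\pm U^0$.

Put $Y=qy$ and consider functions $U(x,Y)$ that are $2P$-periodic in $x$, and even and $2\pi$-periodic in $Y$. For each $\mathcal Q\in\{\mathcal R,\mathcal S\}$ impose
\[
\mathcal QU(\cdot,Y)=\begin{cases}U(\cdot,Y)&\text{if }\mathcal QU^0=U^0,\\ U(\cdot,Y+\pi)&\text{if }\mathcal QU^0=-U^0.\end{cases}
\]
The equations of (\ref{2d}) define a smooth map $\mathcal F(U,q)$ from $C^{2,1/2}$ to $C^{0,1/2}$ within this class, near $U=0$, and $\mathcal F(0,q)=0$.

We find the kernel of its linearization at $q_0=\sqrt{z_0}$ by expanding in $\cos nY$. The harmonics $n\geq2$ contribute nothing, because $n^2z_0>z_0$. The harmonic $n=1$ contributes $U^0\cos Y$. The harmonic $n=0$ is fixed by $\mathcal S$, so by (\ref{M0}) and (\ref{Jsign}) it is a combination of $u_1$ and $u_2$. These are odd under $\mathcal R$, whereas this harmonic must be even, so it vanishes.

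The kernel is thus spanned by $U^0\cos Y$. By ellipticity and self-adjointness, the range is its orthogonal complement. The $q$-derivative of the linearization maps the kernel outside the range, because $M>0$. These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}, which yields a curve of zeros $U=sU^0\cos Y+o(s)$, $q=q_0+o(1)$. The solutions are smooth by elliptic regularity.

Finally, $U^0_1\not\equiv0$, since $H+z_0M$ is positive on functions with $U_1=0$. For small $s\neq0$ the Fourier series of $\Theta$ therefore contains two independent wave vectors. We have proved the following.

\begin{theorem}\label{T3}
From every subsonic elliptic wave with $A_1>0$ there bifurcates a curve of smooth exact solutions of the Skyrme--Faddeev model,
\begin{align*}
\Theta&=\Theta(x)+sU_1^0(x)\cos q_sy+o(s),\\
\Phi&=|w|^{1/2}\zeta+\chi(x)+sU^0_2(x)\cos q_sy+o(s),
\end{align*}
where $q_s\to q_0>0$ as $s\to0$. The corrections have periods $2P$ in $x$ and $2\pi/q_s$ in $y$. For small $s\neq0$ the angle $\Theta$ is not a function of a single linear phase.
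\end{theorem}

\section{Conclusions}

Theorems \ref{T1} and \ref{T2} together show that every elliptic wave satisfying the hyperbolicity condition (\ref{Delta}) is linearly unstable, for all amplitudes and all values of the coupling. The Whitham averaged Lagrangian is well defined on the whole elliptic family, by (\ref{Jac}), but in the hyperbolic range it always describes modulations of an unstable wave. For subsonic waves avoiding the poles, the instability is accompanied by exact two-phase waves, which need no special frequency and no differential constraint.

The instability proved here is linear and refers to the rest frame of the wave; its nonlinear development is not studied. We have not treated the degenerate waves for which two branch points coincide, among them the special frequency $\psi_1=1$ of \cite{Can}, nor the borderline case $\min\Delta=0$. The two-phase waves have been constructed only near the one-phase family, and not in closed form. Their global continuation and their stability remain open.

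\end{document}
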